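\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thmzero}{Theorem 0}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\MultiProj}{MultiProj}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bs}{\setminus}

\title[Poset polytopes and extremal pipe dreams]{Poset polytopes and extremal pipe dreams:\\ a short proof of toric degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem, stated by Makedonskyi and Makhlin and first proved by Makhlin, that marked chain-order polytopes of the Gelfand--Tsetlin poset define toric initial ideals of the Pl\"ucker ideal. The minors of a product of elementary matrices are sums over pipe dreams, and the vertices of the fundamental polytopes are the lexicographically extremal pipe dreams in these sums. We then deduce the type C theorem from the type A one.
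\end{abstract}

\maketitle

\section{Introduction}

The variety $F$ of complete flags in $\bC^n$ degenerates to the toric variety of the Gelfand--Tsetlin (GT) polytope (\cite{GL,KM}) and also to that of the Feigin--Fourier--Littelmann--Vinberg polytope (\cite{FFL}). Both polytopes belong to the family of marked chain-order polytopes (MCOPs) of~\cite{FF,FFLP}, which descend from the poset polytopes of~\cite{St}. A member $\cQ_O(\la)$ of this family is specified by a subset $O$ of the GT poset $P$ and a dominant weight $\la$. Fujita~\cite{Fu} realized every $\cQ_O(\la)$ as a Newton--Okounkov body and obtained a degeneration of $F$ from the results of~\cite{A}. More recently, \cite{FH} obtained degenerations to these toric varieties starting from a variety built out of a polyptych lattice.

Makhlin~\cite{M} found a more precise statement, which is the main theorem of~\cite{MM1}. It compares the Pl\"ucker ideal $I$ with the toric ideal $I_O$, whose variables $X_J$ are indexed by order ideals of $P$. The comparison uses a permutation $w^J$ read off a pipe dream.

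\begin{thmzero}[{\cite[Theorem 1]{MM1}; see Theorem~\ref{main} and Corollary~\ref{toric}}]
For every $O$ the map $\psi:X_J\mapsto X_{w^J(1),\dots,w^J(k)}$, where $k$ is the number of rows of $J$, is an isomorphism taking $I_O$ to an initial ideal of $I$. For regular $\la$ the variety $F$ degenerates flatly to the toric variety of $\cQ_O(\la)$.
\end{thmzero}

The proof in~\cite{M}, outlined in~\cite{MM1}, works with the minors of a matrix of variables. Pipe dreams are used to construct a unimodular transformation of the polytope and a monomial order, and the initial terms of the minors are matched with the transformed vertices. The sagbi property then comes from a count of lattice points, which rests on the Ehrhart equivalence~\cite{FFLP} and the Minkowski property~\cite{FFP} of MCOPs.

The proof below needs neither the transformation nor these two theorems, and no pipes have to be traced. We take a matrix with one elementary factor for each off-diagonal element of $P$. Multiplying out expresses its minors as sums over pipe dreams. The largest term is the pipe dream that agrees with $O$ for as long as possible, and Lemma~\ref{key} identifies it with a vertex of $\cQ_O(\om_k)$ itself. Besides generalities on initial ideals and toric varieties, the only input is the classical count of the Pl\"ucker algebra by semistandard tableaux.

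Several ingredients are not new. Fujita's valuation is also computed from a product of root subgroups and reflections, and our matrix should be viewed as a variant of his chart with non-simple roots. His computation uses crystal bases. Choosing a subword greedily is familiar from the positive subexpressions of~\cite{MR}. The decomposition of lattice points along chains of order ideals goes back to~\cite{St} and is proved for MCOPs in~\cite{FM}; we reprove what we need. The closing comparison of dimensions is the usual sagbi argument, as in~\cite{M}. What we contribute is Lemma~\ref{key} and its use through the expansion~\eqref{expansion}.

Section~\ref{typeA} contains the whole proof of Theorem~0. Section~\ref{typeC} is a supplement. It derives the symplectic counterpart (\cite[Theorems 3 and 4]{MM1}, proved in~\cite{MM2}) from the case of $\mathfrak{sl}_{2n}$, with no further computation of initial terms of minors. The results of~\cite{MM1} on monomial bases and Newton--Okounkov bodies are not treated here.

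\section{Type A}\label{typeA}

\subsection{Poset polytopes}

Let $n\ge2$ and write $[k]=\{1,\dots,k\}$. The GT poset is $P=\{(i,j):1\le i\le j\le n\}$, where $(i,j)\preceq(i',j')$ means that $i\le i'$ and $j\le j'$. We say that $(i,j)$ lies in \emph{row} $i$ and \emph{column} $j$. Let $A$ be the diagonal $\{(i,i)\}$ and let $P_k$ be the union of the first $k$ rows. Denote by $\cJ_k$ the set of order ideals $J$ with $|J\cap A|=k$. These are the ideals with $(k,k)\in J\subset P_k$. Throughout, $O$ is a fixed set with $A\subset O\subset P$.

\begin{definition}
For an order ideal $J$ put $M_O(J)=(J\cap O)\cup\max_\prec J$, and let $x_O(J)\in\bZ^P$ be the indicator vector of this set. For $\la=(a_1,\dots,a_{n-1})\in\bZ_{\ge0}^{n-1}$ the \emph{MCOP} is the Minkowski sum
\[\cQ_O(\la)=\sum_k a_k\operatorname{conv}\{x_O(J):J\in\cJ_k\}\subset\bR^P.\]
We call $\la$ \emph{regular} if all $a_k$ are positive.
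\end{definition}

Let $\bC[\cJ]$ be the polynomial ring in the variables $X_J$ with $J\in\cJ_1\cup\dots\cup\cJ_{n-1}$. It is graded by giving $X_J$, $J\in\cJ_k$, the degree $\om_k$, the $k$th basis vector of $\bZ^{n-1}$. Let $\bC[P]=\bC[z_p]_{p\in P}$ and write $z^M=\prod_{p\in M}z_p$ for $M\subset P$. The toric ideal $I_O$ is the kernel of
\[\varphi_O:\bC[\cJ]\to\bC[P],\qquad X_J\mapsto z^{M_O(J)}.\]
It is homogeneous, since the degree of a monomial can be recovered from the exponents of the $z_{i,i}$ in its image.

A \emph{chain of shape} $\la$ is a sequence of ideals $J_1\supset\dots\supset J_m$, with repetitions allowed, in which $m=\sum a_k$ and exactly $a_k$ terms lie in $\cJ_k$. Its \emph{sum} is $x_O(J_1)+\dots+x_O(J_m)$. Let $c_\la$ be the number of chains of shape $\la$.

\begin{lem}\label{chains}
A chain is determined by its sum. Hence $\dim(\bC[\cJ]/I_O)_\la\ge c_\la$.
\end{lem}
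\begin{proof}
The support of the sum lies in $J_1$ and contains $\max_\prec J_1$, so it generates the ideal $J_1$. Subtract $x_O(J_1)$ and repeat.
\end{proof}

An ideal in $\cJ_k$ is given by its row lengths, which form an arbitrary sequence $n\ge\ell_1>\dots>\ell_k\ge1$. In particular, $|\cJ_k|=\binom nk$. Replace each ideal by the column with entries $n+1-\ell_1<\dots<n+1-\ell_k$. This turns chains of shape $\la$ bijectively into semistandard tableaux with entries in $[n]$ that have $a_k$ columns of height $k$ for every $k$.

\subsection{Pipe dreams}

The \emph{reading order} lists $P$ row by row, starting with row 1, and lists each row by increasing column. The words ``first'', ``last'' and ``after'' refer to this order, while ``above'' and ``below'' refer to $\prec$. For $p=(i,j)$ let $s_p$ be the transposition of $i$ and $j$, which is trivial if $i=j$.

\begin{definition}
A \emph{pipe dream} is a subset $M\subset P$. Its permutation is $w_M=\prod_{p\in M}s_p$, with the factors written from left to right in reading order. We put $w^O_M=w_O^{-1}w_M$ and $w^J=w^O_{M_O(J)}$.
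\end{definition}

We write $w[k]$ for the set $\{w(1),\dots,w(k)\}$ and $M_{>p}$ for the set of elements of $M$ that come after $p$. Two sets \emph{agree at} $p$ if both or neither contain $p$.

Define a total multiplicative order on the monomials of $\bC[P]$ as follows. For $x\ne y$ take the first $p$ with $x_p\ne y_p$. Then $z^x\gg z^y$ if either $p\in O$ and $x_p>y_p$, or $p\notin O$ and $x_p<y_p$. For pipe dreams this says:
\begin{center}
$z^M\gg z^{M'}$ if and only if $M$ agrees with $O$ at the first element where $M$ and $M'$ differ.
\end{center}

\begin{lem}\label{key}
Let $J\in\cJ_k$ and $M=M_O(J)$.
\begin{enumerate}
\item[(a)] If $M$ and $O$ disagree at $p=(i,j)\in P_k$, then $i\in w_{M_{>p}}[k]\subset[j-1]$.
\item[(b)] If $M'\subset P_k$ differs from $M$ and $w_{M'}[k]=w_M[k]$, then $z^{M'}\ll z^M$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The sets $M$ and $O$ agree at every non-maximal element of $J$. So no element of $J$ is strictly above $p$. They also agree on $A\cap P_k$, so $p\ne(k,k)$. Since $(k,k)\in J$, we get $j>k$. Any $(i',j')\in M_{>p}$ has $i'\ge i$ and is not above $p$. Therefore $j'<j$, which forces $i'>i$. Thus $w_{M_{>p}}$ only moves numbers strictly between $i$ and $j$, and the claim follows from $i\in[k]\subset[j-1]$.

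(b) Let $p=(i,j)$ be the first element where $M$ and $M'$ differ, and suppose that $M$ disagrees with $O$ at $p$. Cancelling the common factors before $p$ gives
\[w_{M'_{>p}}[k]=s_p\,w_{M_{>p}}[k].\]
By (a), the right-hand side lies in $[j]\bs\{i\}$. The left-hand side contains $w_{M'_{>p}}(i)$. This number is $i$ if $M'_{>p}$ has no element in row $i$. Otherwise it is the column of the last such element, which exceeds $j$. Both cases are impossible.
\end{proof}

\subsection{Toric degenerations}\label{degenA}

As in~\cite{MM1}, a \emph{monomial order} is a multiplicative partial order on monomials for which incomparability is an equivalence relation. The initial part $\initial_<f$ of a polynomial is the sum of its maximal terms, and the initial parts of the elements of an ideal span its initial ideal. A homogeneous ideal and its initial ideal have graded components of equal dimensions.

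Let $S$ be the polynomial ring in the Pl\"ucker variables $X_{i_1,\dots,i_k}$, $k\in[n-1]$. They are antisymmetric in the indices and have degree $\om_k$. For $g\in GL_n$ let $X_{i_1,\dots,i_k}(g)$ be the coefficient of $e_{i_1}\wedge\dots\wedge e_{i_k}$ in $ge_1\wedge\dots\wedge ge_k$. The Pl\"ucker ideal $I\subset S$ is the homogeneous ideal of relations among these functions, and $F=\MultiProj S/I$. (By Gaussian elimination, triangular matrices give the same ideal; this is the definition in~\cite{MM1}.) We use two standard facts.

\begin{proposition}\label{standard}\hfill
\begin{enumerate}
\item[(a)] \textup{(\cite[Chapter 14]{MS})} The dimension of $(S/I)_\la$ is the number of semistandard tableaux with entries in $[n]$ and $a_k$ columns of height $k$ for every $k$. That is, it equals $c_\la$.
\item[(b)] \textup{(\cite[Section 3]{KTA})} For a multihomogeneous ideal $L$ in a polynomial ring $R$ and a monomial order $<$, there is a flat family over $\mathbb A^1$ with fiber $\MultiProj R/\initial_<L$ over $0$ and fiber $\MultiProj R/L$ over every other point.
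\end{enumerate}
\end{proposition}

Define $\psi:\bC[\cJ]\to S$ by $\psi(X_J)=X_{w^J(1),\dots,w^J(k)}$ for $J\in\cJ_k$.

We now introduce the matrix. Permutations act on $\bC^n$ by $we_i=e_{w(i)}$. For $p=(i,j)\in P\bs A$ let $f_p$ be the matrix unit taking $e_i$ to $e_j$, and put
\[
g_p=\begin{cases}1+z_pf_p&\text{if }p\notin O,\\ s_p(1+z_p^{-1}f_p)&\text{if }p\in O,\end{cases}
\qquad\qquad G=w_O^{-1}\prod_{p\in P\bs A}g_p,
\]
with the product taken in reading order. Let $\Phi$ be the homomorphism on $S$ given by
\[\Phi(X_{i_1,\dots,i_k})=z^{O\cap P_k}\,X_{i_1,\dots,i_k}(G).\]
The prefactor depends only on $k$ and $I$ is homogeneous, so $\Phi(I)=0$.

\begin{proposition}\label{lead}
The map $\Phi$ takes values in $\bC[P]$, and $\initial_\ll\Phi(\psi(X_J))=z^{M_O(J)}$ for all $J\in\cJ_k$.
\end{proposition}
\begin{proof}
Let $p=(i,j)\in P\bs A$ and $v=e_{u_1}\wedge\dots\wedge e_{u_k}$. Put $\chi=1$ if $i$ is among the $u_r$ and $j$ is not, and $\chi=0$ otherwise. The matrix $1+tf_p$ sends $v$ to $v+\chi t\,s_pv$. Hence
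\[
g_pv=v+\chi\,z_ps_pv\quad(p\notin O),\qquad\qquad z_p\cdot(g_pv)=\chi\,v+z_ps_pv\quad(p\in O).
\]
In both formulas we either include $p$ in a pipe dream and apply $z_ps_p$, or omit it and do nothing. The choice that agrees with $O$ has coefficient $1$, and the other has coefficient $\chi$. The factors $g_p$ with $p\notin P_k$ act first and fix $e_1,\dots,e_k$. Applying the remaining factors from right to left, we obtain
\begin{equation}\label{expansion}
z^{O\cap P_k}\,G(e_1\wedge\dots\wedge e_k)=\sum_{A\cap P_k\subset M\subset P_k}\varepsilon_M\,z^M\,e_{w^O_M(1)}\wedge\dots\wedge e_{w^O_M(k)}.
\end{equation}
Here $\varepsilon_M=1$ if $w_{M_{>p}}[k]$ contains $i$ but not $j$ for every $p=(i,j)\in P_k$ at which $M$ and $O$ disagree, and $\varepsilon_M=0$ otherwise.

By Lemma~\ref{key}(a), the term $M=M_O(J)$ contributes $+z^{M_O(J)}$ to the coefficient of $e_{w^J(1)}\wedge\dots\wedge e_{w^J(k)}$. By Lemma~\ref{key}(b), all other contributions to this coefficient are smaller.
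\end{proof}

For example, let $n=3$ and $O=A\cup\{(1,2)\}$. For $k=2$ the right-hand side of~\eqref{expansion} is
\[z_{1,1}z_{2,2}\bigl(z_{1,2}\,e_1\wedge e_2+z_{1,2}z_{2,3}\,e_1\wedge e_3+(z_{1,2}z_{1,3}-z_{2,3})\,e_3\wedge e_2\bigr).\]
In the last coefficient $z_{1,2}z_{1,3}$ is the larger term, because it agrees with $O$ at $(1,2)$.

\begin{thm}\label{main}
The map $\psi$ is an isomorphism, and $\psi(I_O)=\initial_<I$ for some monomial order $<$ on $S$.
\end{thm}
\begin{proof}
The monomials $z^{M_O(J)}$ are distinct by Lemma~\ref{chains}. So Proposition~\ref{lead} shows that no two of the $\psi(X_J)$ are equal up to sign. Since $|\cJ_k|=\binom nk$, the map $\psi$ is a graded isomorphism.

Put $\rho=\varphi_O\psi^{-1}$, so that $\ker\rho=\psi(I_O)$. For a monomial $m\in S$, Proposition~\ref{lead} gives $\rho(m)=\initial_\ll\Phi(m)$, which is a monomial up to sign. Declare $m<m'$ if $\rho(m)\ll\rho(m')$, disregarding signs. This is a monomial order.

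Let $f\in I$ be nonzero. All monomials of $\initial_<f$ are sent by $\rho$ to $\pm z^x$ for a single $x$. Then $\rho(\initial_<f)$ is the $z^x$-term of $\Phi(f)=0$. Thus $\initial_<I\subset\psi(I_O)$. By Lemma~\ref{chains} and Proposition~\ref{standard}(a),
\begin{equation}\label{count}
c_\la\le\dim(\bC[\cJ]/I_O)_\la\le\dim(S/\initial_<I)_\la=\dim(S/I)_\la=c_\la
\end{equation}
for all $\la$. Hence the inclusion is an equality.
\end{proof}

\begin{cor}\label{toric}
The lattice points $x$ of $\cQ_O(\la)$ are the sums of chains of shape $\la$, and the corresponding $z^x$ form a basis of $\varphi_O(\bC[\cJ]_\la)$. For regular $\la$ the toric variety of $\cQ_O(\la)$ is a flat degeneration of $F$.
\end{cor}
\begin{proof}
By~\eqref{count}, the monomials in $\varphi_O(\bC[\cJ]_\la)$ are exactly the $z^x$ with $x$ the sum of a chain of shape $\la$. Such sums lie in $\cQ_O(\la)$.

Conversely, let $x\in\cQ_O(\la)\cap\bZ^P$. After clearing denominators, $z^{dx}\in\varphi_O(\bC[\cJ]_{d\la})$ for some integer $d>0$. So $dx$ is the sum of a chain of shape $d\la$. Include its members in a maximal sequence of ideals $\varnothing=K_0\subsetneq\dots\subsetneq K_{|P|}=P$. The only element of $K_r\bs K_{r-1}$ is maximal in $K_r$, so the $x_O(K_r)$ with $r\ge1$ form a unitriangular basis of $\bZ^P$. All multiplicities in the chain are therefore divisible by $d$, and $x$ is the sum of a chain of shape $\la$.

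Consequently, $\bigoplus_d(\bC[\cJ]/I_O)_{d\la}$ is the semigroup ring of the cone over $\cQ_O(\la)$, whose $\Proj$ is the toric variety of this polytope. For regular $\la$ this $\Proj$ is $\MultiProj\bC[\cJ]/I_O$, by the Segre--Veronese embedding. It remains to apply Theorem~\ref{main} and Proposition~\ref{standard}(b).
\end{proof}

\section{Type C}\label{typeC}

\subsection{Type C poset polytopes and pipe dreams}

We label the basis of $\bC^{2n}$ by $[2n]$ and write $\bar\imath=2n+1-i$ for the index called $-i$ in~\cite{MM1}. From now on a hat marks the objects of Section~\ref{typeA} for $\mathfrak{sl}_{2n}$. We keep only the variables of degrees $\om_1,\dots,\om_n$. Theorem~\ref{main} remains true for these subrings, because it can be checked degree by degree.

The type C GT poset is the order ideal $P=\{(i,j):i\le j\le\bar\imath\}$ of $\widehat P$. Its diagonal is $A=\widehat A\cap P$. Fix $A\subset O\subset P$ and put $\widehat O=O\cup\widehat A$. For $k\in[n]$ let $\cJ_k$ consist of the ideals in $\widehat\cJ_k$ that lie in $P$. For these ideals $M_O(J)$ and $w^J$ are the same as in type A. They define $\bC[\cJ]$, $I_O$, $\cQ_O(\la)$ and $c_\la$ for $\la\in\bZ^n_{\ge0}$ just as before.

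A chain whose sum is supported in $P$ consists of ideals contained in $P$. So the first assertion of Corollary~\ref{toric} passes to type C. We conclude that $\dim(\bC[\cJ]/I_O)_\la=c_\la$ and that, for regular $\la$, the toric variety of $\cQ_O(\la)$ is $\MultiProj\bC[\cJ]/I_O$.

The condition $J\subset P$ reads $\ell_i\le2n+2-2i$. Thus chains correspond to semistandard tableaux with entries in $[2n]$ whose $i$th row has entries at least $2i-1$. By~\cite{Ki}, their number $c_\la$ is the dimension of the irreducible $\mathfrak{sp}_{2n}$-module $V_\la$.

A set $T\subset[2n]$ is \emph{admissible} if, for every $l\in[n]$, it has at most $l$ elements in $[1,l]\cup[\bar l,2n]$. Let $\bC[\Theta]\subset\widehat S$ be generated by the $X_T$ with $T$ admissible. By~\cite{DC}, those with $|T|=k$ restrict to a basis of $V_{\om_k}^*$. In particular, there are $|\cJ_k|$ of them.

\begin{lem}\label{admissible}
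The isomorphism $\widehat\psi$ restricts to an isomorphism $\psi:\bC[\cJ]\to\bC[\Theta]$.
\end{lem}
\begin{proof}
By the count above, it suffices to show that $w^J[k]$ is admissible for $J\in\cJ_k$. This follows if $w^J(i)\in[i,\bar\imath]$ for all $i\le k$.

Let $(i,j)$ be the last element of $M=M_O(J)$ in row $i$. The factors of $w_M$ from rows $i,i+1,\dots$ send $i$ to $j$. Next, the factors from a row $h<i$ send any $a\in[h+1,j]$ to an element of $[h,a]$ that depends only on the columns $\le a$ of that row. These positions are strictly below $(i,j)\in J$, so $M$ and $O$ agree there. Hence $w_M(i)=w_{O\cap P_{i-1}}(j)$ and $w^J(i)=w_{O\bs P_{i-1}}^{-1}(j)$. Finally, $j\in[i,\bar\imath]$ and $w_{O\bs P_{i-1}}$ preserves this interval.
\end{proof}

\subsection{Toric degenerations}

Let $\pi:\widehat S\to\bC[\Theta]$ set the non-admissible variables to zero, and put $\widetilde I=\pi(\widehat I)$. This is the ideal of the intermediate Schubert variety $\widetilde F$ of~\cite{MM1}.

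Let $Z$ be the matrix $G$ for the set $\widehat O=\widehat A$, with $z_p$ set to $0$ for $p\notin P$. For $i\le n$ we have
\[Ze_i=e_i+\sum_{i<j\le\bar\imath}z_{i,j}e_j.\]
Let $K\subset\bC[\Theta]$ be the ideal spanned by the homogeneous relations among the minors $X_T(Z)$.

\begin{thm}\label{mainC}
We have $\widetilde I=K$ and $\psi(I_O)=\initial_<\widetilde I$, where $<$ is the restriction of the order constructed in Theorem~\ref{main}.
\end{thm}
\begin{proof}
The ideal $\psi(I_O)$ is spanned by binomials $b$ whose two monomials are incomparable. By Theorem~\ref{main}, such a $b$ is a sum of initial parts of elements of $\widehat I$. Keep only the elements whose initial parts lie in the incomparability class of $b$. Their sum $f\in\widehat I$ satisfies $\initial_<f=b$. Since $\pi$ only deletes terms and fixes $b$, we get $\initial_<\pi(f)=b$. So $\psi(I_O)\subset\initial_<\widetilde I$.

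The rows of $Z$ indexed by $[1,l]\cup[\bar l,2n]$ vanish in columns $l+1,\dots,n$. Hence $X_T(Z)=0$ for non-admissible $T$, and $\widetilde I\subset K$. Now apply Proposition~\ref{lead} with $\widehat O=\widehat A$. For $J\in\cJ_k$ the initial term $z^{M_A(J)}$ survives the specialization from $G$ to $Z$. By Lemma~\ref{chains}, the chains of shape $\la$ then give $c_\la$ monomials that are linearly independent modulo $K$. Altogether,
\[c_\la\le\dim(\bC[\Theta]/K)_\la\le\dim(\bC[\Theta]/\widetilde I)_\la\le\dim(\bC[\cJ]/I_O)_\la=c_\la.\]
Both inclusions are therefore equalities.
\end{proof}

\subsection{The intermediate Schubert degeneration}

Put $\Omega_t=\sum_{l=1}^nt^l\,e_l^*\wedge e_{\bar l}^*$. Now let $F$ be the variety of complete flags isotropic for $\Omega_1$, and let $I\subset\bC[\Theta]$ be its ideal. By the Borel--Weil theorem, $\dim(\bC[\Theta]/I)_\la=\dim V_\la=c_\la$. Give $X_T$ the weight $\wt T=\sum_{l\in T\cap[n]}l$, and write $m\lessdot m'$ if the monomial $m$ has greater weight than $m'$.

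\begin{thm}\label{intermediate}
We have $\initial_\lessdot I=\widetilde I$. Consequently, $\psi(I_O)$ is an initial ideal of $I$, and for regular $\la$ the toric variety of $\cQ_O(\la)$ is a flat degeneration of both $\widetilde F$ and $F$.
\end{thm}
\begin{proof}
We look for $\Omega_t$-orthogonal vectors $v_i=Ze_i+\sum_{h<i}y_{i,h}e_{\bar h}$, $i\in[n]$. For $h<i$,
\[\Omega_t(v_h,v_i)=t^hy_{i,h}+\sum_{l=h+1}^nt^l\bigl(z_{h,l}(v_i)_{\bar l}-z_{h,\bar l}(v_i)_l\bigr).\]
The only unknowns in the last sum are the $y_{i,l}$ with $l>h$. So we can solve for $y_{i,i-1},\dots,y_{i,1}$ in turn, and the solutions are polynomials in $t$ and $z$ divisible by $t$.

Multiply the $l$th coordinate of every $v_i$ by $t^l$, for each $l\le n$. For $t\ne0$ the resulting vectors span a flag in $F$ with Pl\"ucker coordinates $t^{\wt T}(X_T(Z)+O(t))$. Substitute these into a homogeneous $f\in I$. The lowest power of $t$ shows that $\initial_\lessdot f\in K=\widetilde I$. Both $I$ and $\widetilde I$ have codimension $c_\la$ in degree $\la$, so $\initial_\lessdot I=\widetilde I$.

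Finally, refine $\lessdot$ by breaking ties with $<$. The corresponding initial ideal of $I$ is contained in $\initial_<\initial_\lessdot I=\psi(I_O)$, and equals it by dimension. Proposition~\ref{standard}(b) gives the degenerations.
\end{proof}

\end{document}
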